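# 2D triangular Ising model with bond phonons: Finite-size scaling through the dimensional crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** The triangular Ising model with bond phonons of Nascimento *et al.* splits into independent chains at the spin-lattice coupling $J_a=2$. Their simulations found Ising exponents at $J_a=1$ and $4$ and left the crossover near $J_a=2$ open. We give a rigorous finite-size scaling theory that holds uniformly for all $J_a\ge0$. On an $L\times L$ lattice the susceptibility peak has height of order $L(1+L/\ell)^{3/4}$, and the order parameter at the peak is of order $(1+L/\ell)^{-1/8}$. The length $\ell(J_a)$ is explicit and diverges at $J_a=2$. We also prove convergence to scaling functions on both sides of the crossover, with no restriction on how fast $J_a$ approaches 2, and show that the two families of functions match.

## I. INTRODUCTION

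Simulations are done on finite lattices, and their results become statements about a phase transition only through a scaling law. For a two-dimensional Ising magnet this law involves powers of the size $L$. For a chain it involves $L$ times an exponential of the inverse temperature. A spin-lattice coupling that weakens the bonds between chains can carry a system from one law to the other.

Nascimento *et al.* [1] proposed a model of this kind. They estimated its exponents at two couplings and found the Ising values. They excluded the neighborhood of the decoupling point $J_a=2$, for lack of a scaling theory, and proposed it as an open problem.

Much is known away from that point. The Hamiltonian is an anisotropic triangular Ising model, whose critical temperature was found by Houtappel [2]. Ferdinand and Fisher [3], and Hobrecht and Hucht [4], derived the finite-size scaling of the free energy on square-lattice tori. For spin observables, Chelkak, Izyurov and Mahfouf [5] proved universality on isoradial lattices with angles bounded away from zero, a condition that fails as $J_a\to2$. Bayraktaroglu and Izyurov [6] proved convergence of the critical square-lattice correlations on a torus of fixed shape.

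At the other extreme, weakly coupled chains are related to a quantum Ising chain [7]. Li and Mahfouf [8] proved conformal invariance for that chain in simply connected domains. Yurishchev [9] wrote phenomenological scaling equations for quasi-one-dimensional magnets. The magnetization distribution was computed for a single classical chain by Antal, Droz and Rácz [10], and by field theory for the critical quantum chain by Lamacraft and Fendley [11].

None of these works controls the order parameter when $L\to\infty$ and $J_a\to2$ together. We do so here, for all relative rates and throughout the critical window. Our exact input is the formula for finite-lattice spin form factors, conjectured by Bugrij and Lisovyy [12] and proved in Refs. [13,14]. The continuum limits of individual form factors are known [15]. The new steps are bounds on their sums that are uniform in the anisotropy, and a bound on the susceptibility valid at every temperature.

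Section II defines the model, and Sec. III derives the uniform estimates. Section IV states and proves the scaling laws, and Sec. V concludes.

## II. THE MODEL

Spins $\sigma_{i,j}=\pm1$ occupy a periodic $L\times L$ triangular lattice with $L$ even. The index $i$ labels the chains along the main axis. With $J=k_B=1$ and $J_a\ge0$, the Hamiltonian of Ref. [1] is

$$\mathcal H=-(1+J_a)\sum_{i,j}\sigma_{i,j}\sigma_{i,j+1}-\Big(1-\frac{J_a}{2}\Big)\sum_{i,j}\sigma_{i,j}(\sigma_{i+1,j}+\sigma_{i+1,j+1}).$$

We study its order parameter and its susceptibility per spin, the latter multiplied by $T$:

$$m_i=\frac1L\sum_j\sigma_{i,j},\qquad Q=\frac1L\sum_i|m_i|,\qquad \chi=L^2\big(\langle Q^2\rangle-\langle Q\rangle^2\big).$$

Reversing every second chain leaves $Q$ unchanged and exchanges the ferromagnetic and stripe phases. We may therefore work with the ferromagnetic couplings

$$K=\frac{1+J_a}{T},\qquad K'=\frac{|1-J_a/2|}{T},\qquad 0\le K'\le K .$$

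Except in Theorem 3, these are treated as independent parameters. Put $a=e^{-2K}$ and $b=\sinh2K'$. The scaling variables are

$$u=La,\qquad g=Lb,\qquad x=2(g-u),\qquad n=2u,\qquad \rho=L/n .$$

At criticality $n$ is the number of chains over which spins are correlated, and $\rho$ is the effective aspect ratio.

Houtappel's critical condition reads $a=b$, or $x=0$. It forces $K'\le\frac14\ln3\le K$. We define the crossover length by $\ell=e^{2K}$ at $T=T_c$, with $\ell=\infty$ at $J_a=2$. Expanding $a=b$ gives

$$\ell\sim\frac{6}{\delta\ln(1/\delta)},\qquad \delta=|J_a-2|\to0 .$$

We use three correlation inequalities for ferromagnets [16].

- Griffiths: correlations are nonnegative, increase with couplings and nonnegative fields, and satisfy $\langle\sigma_A\sigma_B\rangle\ge\langle\sigma_A\rangle\langle\sigma_B\rangle$.
- GHS: truncated two-point functions decrease when nonnegative fields increase.
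- Newman: in zero field, $\langle m^{2p}\rangle\le(2p-1)!!\,\langle m^2\rangle^p$.

The letters $c,C$ denote positive constants independent of $L,K,K'$. The symbol $\asymp$ means equality up to such factors.

## III. ANALYTICAL DETAILS

We assume $K'>0$. The bounds needed at $K'=0$ follow by continuity.

### A. Spectrum

The transfer matrix from chain to chain is $\mathcal T=V^{1/2}WV^{1/2}$, where

$$V=e^{K\sum_j\sigma_j\sigma_{j+1}},\qquad W(\sigma,\sigma')=e^{K'\sum_j\sigma_j(\sigma'_j+\sigma'_{j+1})}.$$

Let $\tau_j$ flip spin $j$. We compare $\mathcal T$ with the square-lattice matrix $\mathcal R=V^{1/2}e^{K^*\sum_j\tau_j}V^{1/2}$, where

$$e^{4K^*}-1=(a/b)^2(e^{4K}-1).\tag{1}$$

Set $s^2=\sinh2K\sinh2K^*$, and define $\omega_\theta\ge0$ by

$$\sinh^2(\omega_\theta/2)=\sinh^2(K-K^*)+s^2\sin^2(\theta/2).$$

The modes are $\theta=2\pi k/L\in(-\pi,\pi]$. The label $k$ is a half-integer in the sector even under a global flip (NS), and an integer in the odd sector (R). Kaufman's orthonormal eigenvectors $|A\rangle$ of $\mathcal R$ are indexed by sets $A$ of modes from one sector. These sets have even size, except in the R sector for $b<a$, where they have odd size.

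The next lemma is of a known type [17]. We derive the form we need.

**Lemma 1.** *The vector $|A\rangle$ is an eigenvector of $\mathcal T$, with eigenvalue $\Lambda_\alpha\prod_{\theta\in A}e^{-\varepsilon_\theta+i\theta/2}$ in sector $\alpha$. Here $\varepsilon_\theta\ge0$ and*

$$4\sinh^2\frac{\varepsilon_\theta}{2}=\frac{(b-a\cos\frac\theta2)^2+\sin^2\frac\theta2}{ab\cos\frac\theta2},\qquad \Lambda_\alpha\propto\prod_{\theta\in\alpha}(e^{\omega_\theta}-e^{-\omega_\pi})^{1/2}.\tag{2}$$

*Proof.* Let $\mu_j=\tau_1\cdots\tau_j$. The fermion $\psi_j^\dagger=\frac12\mu_j(\sigma_{j+1}+\sigma_j)$ creates a domain wall. Let $\tilde W$ be $W$ with the bond $\sigma_L\sigma'_1$ reversed. Flipping initial segments of both chains reverses that bond and one other, so

$$\mu_jW\mu_j=\cosh(2K')\tilde W-b\,\sigma_j\tilde W\sigma_{j+1},\qquad \mu_{j-1}W\mu_j=\cosh(2K')\tilde W-b\,\sigma_j\tilde W\sigma_j .$$

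Eliminating the $\cosh$ terms gives

$$W(\psi_j^\dagger+\psi_j-\psi_{j+1}^\dagger+\psi_{j+1})=2b\,\psi_j\tilde W,\qquad(\psi_{j-1}^\dagger+\psi_{j-1}+\psi_j^\dagger-\psi_j)W=2b\,\tilde W\psi_j^\dagger .$$

The same holds with $W$ and $\tilde W$ exchanged. As usual, $W$ on one flip sector and $\tilde W$ on the other form a single operator on Fock space. The relations then hold for all $j$, with $\psi_j$ antiperiodic (NS) or periodic (R).

They determine every matrix element from the one in the state without walls, which is $e^{2LK'}\pm e^{-2LK'}$. Substitution shows that the solution is a product over pairs $\pm\theta$. On the empty and doubly occupied states the factor is

$$W_\theta=4\begin{pmatrix}b^2+\sin^2\frac\theta2&\sin\frac\theta2\cos\frac\theta2\\ \sin\frac\theta2\cos\frac\theta2&\cos^2\frac\theta2\end{pmatrix}.$$

On the singly occupied states it is $2b(1+e^{\pm i\theta})$. The unpaired modes $0,\pi$ contribute the square roots of the diagonal entries.

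In the same basis $V_\theta=\mathrm{diag}(1/a,a)$, and $\sum_j\tau_j$ acts as $2\begin{pmatrix}-\cos\theta&\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}$. Equation (1) and $\omega_\pi=2K+2K^*$ now give

$$\mathcal T_\theta=\frac{2}{\sinh2K^*}\big(\mathcal R_\theta-e^{-\omega_\pi}\big).$$

The eigenvalues of $\mathcal R_\theta$ are $e^{\pm\omega_\theta}$, which gives $\Lambda_\alpha$. The trace and determinant of $\mathcal T_\theta$ give $\varepsilon_\theta$. ∎

We normalize $\mathcal T$ so that $\Lambda_{\rm NS}=1$ and call its top eigenvector $|0\rangle$. Write $|\mathcal T|=(\mathcal T\mathcal T^\dagger)^{1/2}$. For even $N$, $Z_N=\mathrm{Tr}\,|\mathcal T|^N$ is the partition function of the same ferromagnet on a torus of $N$ chains. Its averages are denoted $\langle\cdot\rangle_N$, and $\langle\cdot\rangle_\infty$ refers to the infinite cylinder.

The sum and the difference of the NS and R traces are the periodic and antiperiodic partition functions. The second is nonnegative and does not exceed the first. Hence

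$$\mathrm{Tr}\,\mathcal T^L\ge\mathrm{Tr}_{\rm NS}\mathcal T^L=\prod_{\theta\in{\rm NS},\,\theta>0}(1+e^{-2L\varepsilon_\theta})\ge1,\qquad Z_N\le2\prod_{\theta\in\rm NS}(1+e^{-N\varepsilon_\theta}).\tag{3}$$

From Eq. (2) and $e^\varepsilon-1\ge2\sinh(\varepsilon/2)$,

$$e^{\varepsilon_\theta}\ge1+c\,\frac{|x|+|k|}{u+|x|}.\tag{4}$$

Let $\mathcal D$ be the region $u\ge u_0$, $|x|\le c_0u$, with $u_0$ large and $c_0$ small. The fraction in (4) is always at least $|k|/L$, and in $\mathcal D$ it is at least $|k|/n$. Thus $Z_N\le C$ for $N\ge L/4$. In $\mathcal D$ we also have $Z_N\le C_y$ for $N\ge yn$, for each $y>0$.

### B. Form factors

For $A$ in NS and $B$ in R, Theorem 6.1 of Ref. [14] states that

$$\langle A|\sigma_j|B\rangle=\zeta\,F\prod_{\theta\in A\cup B}\sqrt{w_\theta}\;\frac{\prod_{\theta<\theta'\in A}\phi_{\theta\theta'}\prod_{\theta<\theta'\in B}\phi_{\theta\theta'}}{\prod_{\theta\in A,\,\theta'\in B}\phi_{\theta\theta'}},\tag{5}$$

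where

$$\phi_{\theta\theta'}=\frac{s\sin\frac{\theta-\theta'}2}{\sinh\frac{\omega_\theta+\omega_{\theta'}}2},\qquad w_\theta=\frac{s\,e^{\pm\eta_\theta}}{L\sinh\omega_\theta},\qquad e^{\eta_\theta}=\frac{\prod_{\theta'\in\rm NS}\sinh\frac{\omega_\theta+\omega_{\theta'}}2}{\prod_{\theta'\in\rm R}\sinh\frac{\omega_\theta+\omega_{\theta'}}2},$$

$$F^8=|1-\kappa^2|\exp\Big(\sum_{\rm R}\eta_\theta-\sum_{\rm NS}\eta_\theta\Big),\qquad\kappa=\frac{\sinh2K^*}{\sinh2K}.$$

The upper sign in $w_\theta$ applies to NS modes. The phase $\zeta$ is $e^{i(j-1/2)(\sum_B\theta-\sum_A\theta)}$ times a phase that depends only on the labels.

The cited theorem assumes $b>a$. Analytic continuation to $b<a$ changes the sign of $\omega_0$. The identity $\sinh\frac{\omega_\theta+\omega_0}2\sinh\frac{\omega_\theta-\omega_0}2=s^2\sin^2\frac\theta2$ turns this change into the addition or removal of the zero mode in $B$. So Eq. (5) holds for $b<a$ as well. The case $b=a$ will be reached by continuity.

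By the *two-dimensional limit* we mean a sequence of parameters with

$$u\to\infty,\qquad x\to x_0\in\mathbb R,\qquad \rho\to\rho_0\in[\sqrt3/2,\infty].$$

In Lemmas 2 and 3, $x$ is nonzero and has a fixed sign along the sequence. Put $\lambda=(\cosh2K/L)^{1/8}$ and $X=m/\lambda$, where $m=L^{-1}\sum_j\sigma_j$. In this limit $\lambda\asymp n^{-1/8}$.

**Lemma 2.** *In $\mathcal D$,*

$$F^8\asymp\frac{1+|x|}{u},\qquad w_0\le C,\qquad 0\le\eta_\theta\le C\Big(\frac1u+\frac1{|k|}\Big).$$

*In the two-dimensional limit, $F/\lambda$, $w_\theta$ and $\phi_{\theta\theta'}$ converge at fixed labels. Their limits are nonzero and depend only on $x_0$ and the labels. Moreover,*

$$n\varepsilon_\theta\to\sqrt{x_0^2+4\pi^2k^2},\qquad -n\ln\Lambda_{\rm R}\to\frac1\pi\int_0^\infty\ln\coth\frac{\sqrt{x_0^2+q^2}}{2}\,dq>0 .\tag{6}$$

*Proof.* Let $r=L/s$. In $\mathcal D$ we have $K\ge1/4$. Up to factors $1+O(x/u)$, Eq. (1) gives

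$$r(1-a^2)=n,\qquad r\omega_0=|x|,\qquad|1-\kappa^2|=2\omega_0\coth2K .$$

The limits of $\phi$ and $n\varepsilon_\theta$ follow directly from their definitions.

Define $\bar\omega_q$ by $s^2\sinh^2(\bar\omega_q/2)=\sinh^2(\omega_0/2)+\sin^2(q/2)$, and put $h(q)=\ln\coth(L\bar\omega_q/2)$. Then $2\cosh\omega_\theta-2\cos q=s^2(2\cosh\bar\omega_q-2\cos\theta)$. Taking the product over each sector gives

$$\Big(\sum_{\rm NS}-\sum_{\rm R}\Big)\ln(2\cosh\omega_\theta-2\cos q)=2h(q).$$

Comparing Fourier coefficients in $q$, we obtain

$$\Big(\sum_{\rm NS}-\sum_{\rm R}\Big)\omega_\theta=\frac2\pi\int_0^\pi h\,dq,\qquad t_j:=\Big(\sum_{\rm R}-\sum_{\rm NS}\Big)e^{-j\omega_\theta}=\frac{2j}\pi\int_0^\pi h\cos jq\,dq .$$

Expanding the logarithms in $\eta_\theta$, $F$ and $\Lambda_{\rm R}$ then yields

$$\eta_\theta=\frac1\pi\int_0^\pi h\,dq+\sum_{j\ge1}\frac{t_je^{-j\omega_\theta}}{j}=\frac1\pi\int_0^\pi\frac{h(q)\sinh\omega_\theta}{\cosh\omega_\theta-\cos q}\,dq,$$

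$$F^8=|1-\kappa^2|\exp\sum_{j\ge1}\frac{t_j^2}{j},\qquad-\ln\Lambda_{\rm R}=\frac1\pi\int_0^\pi h(q)\sum_{j\ge0}e^{-j\omega_\pi}\cos jq\,dq .$$

Now $h(q/r)\le\ln\coth(cq)$, and $h(q/r)\to\ln\coth\frac12\sqrt{x_0^2+q^2}$. This gives the bound on $\eta_\theta$. Dominated convergence gives the limits of $w_\theta$ for $k\ne0$ and of $n\ln\Lambda_{\rm R}$, where we use $e^{-\omega_\pi}\sim a^2$.

For $F$ and $w_0$ we use two bounds on $t_j$. Its integral form gives $|t_j|\le Cj/r$. Its definition as an alternating sum gives $|t_j-e^{-j\omega_0}|\le2e^{-cj/r}$. So both $\sum_jt_j^2/j$ and $\sum_jt_je^{-j\omega_0}/j$ differ from

$$\sum_{j\ge1}\frac{e^{-2j\omega_0}(1-e^{-j/r})}{j}=\ln\frac{1-e^{-2\omega_0-1/r}}{1-e^{-2\omega_0}}$$

by a series with terms $O(r^{-1}e^{-cj/r})$. Such a series is bounded, and in the two-dimensional limit it converges as a Riemann sum. The factor $1-e^{-2\omega_0}$ cancels the zero of $1-\kappa^2$ in $F^8$ and that of $\sinh\omega_0$ in $w_0$. Finally, $\coth2K/r\sim\lambda^8$. ∎

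**Lemma 3.** *In $\mathcal D$, $\langle m^2\rangle_\infty\le CF^2$. In the two-dimensional limit, with basis vectors identified by their labels, $X|B\rangle$ converges in norm for every $B$.*

*Proof.* Each component converges by Lemma 2, so we need a tail bound. Since $s|\sin(\theta/2)|\le\sinh(\omega_\theta/2)$ and $|\sin(\theta/2)|\ge2|k|/L$,

$$|\phi_{\theta\theta'}|\le1,\qquad w_\theta\le\frac{e^{\pm\eta_\theta}}{4|k|}.$$

Fix $B$ in either sector. For $\theta'\in B$, the quantities $\omega_{\theta'}$, $\omega_0$ and $s\theta'$ are all $O(s/L)=O(1/n)$. For $\theta$ in the other sector this gives $|\phi_{\theta\theta'}|^{-1}\le1+O(1/|k|+1/n)$. Hence, for large $n$, Eq. (5) implies

$$|\langle A|m|B\rangle|^2\le C_BF^2\prod_{k\in A}v_k,$$

where the $v_k$ are bounded and $v_k\le1/(3|k|)$ for $|k|\ge k_B$.

The element vanishes unless $\sum_Ak\equiv\sum_Bk \pmod L$. A label of largest modulus in $A$ is therefore determined by the others. The sets $A$ whose largest modulus lies in $[2^p,2^{p+1})$ thus contribute at most

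$$C_BF^2\,2^{-p}\prod_{|k|<2^{p+1}}(1+v_k)\le C_B'F^2\,2^{-p/3},$$

which is summable in $p$.

For $|B\rangle=|0\rangle$ there are no cross factors, and we can take $v_k=w_\theta$. The constants are then uniform in $\mathcal D$. ∎

### C. From the cylinder to the torus

Write $D=\big((1+x_+)/u\big)^{1/4}$, where $x_+=\max(x,0)$.

**Lemma 4.** *Take a slab of chains inside any of our tori, and two spins $\sigma,\sigma'$ at least $yn$ chains from its ends. Then*

$$|\langle\sigma\sigma'\rangle_{\rm torus}-\langle\sigma\sigma'\rangle_\infty|\le C_yD .$$

*Also $\langle m^2\rangle_\infty\le CD$, and so $\langle m^2\rangle_N\le C_yD$ for $N\ge\max(yn,4)$.*

*Proof.* Fixing both end chains to $+1$ gives the same measure $\langle\cdot\rangle^+$ in the slab for every geometry. By the Griffiths and GHS inequalities,

$$\langle\sigma\sigma'\rangle^+-\langle\sigma\rangle^+\langle\sigma'\rangle^+\le\langle\sigma\sigma'\rangle\le\langle\sigma\sigma'\rangle^+ .$$

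It suffices to bound $(\langle\sigma\rangle^+)^2$ and $\langle m^2\rangle_\infty$. Both increase with the couplings.

If $x<0$, raise $K$ to $\frac14\ln3$ if it is smaller, and then raise $K'$ until $x=0$. This lowers $u$ by at most a factor $\sqrt3$. We may thus assume $x\ge0$. Outside $\mathcal D$ the claims are then trivial, because $D\ge c$. Inside $\mathcal D$, Lemmas 2 and 3 give $\langle m^2\rangle_\infty\le CD$.

By GHS, $\langle\sigma\rangle^+$ is at most the sum of the magnetizations that the two end chains induce separately on the cylinder. At distance $d$ such a magnetization is

$$\frac{\langle+|\mathcal T^dm|0\rangle}{\langle+|0\rangle}\le\frac{\langle+|\,|\mathcal T|^{2d}|+\rangle^{1/2}}{\langle+|0\rangle}\,\langle m^2\rangle_\infty^{1/2}.$$

The entries of $|\mathcal T|^{2d}$ are nonnegative, so $\langle+|\,|\mathcal T|^{2d}|+\rangle$ is at most twice its NS part. That part involves only the state without walls. For $b\ge a$ the first diagonal entry of each $\mathcal T_\theta$ is the larger one, so $|\langle A|+\rangle|\le\langle0|+\rangle$ for all $A$ in NS. The fraction on the right is therefore at most $\sqrt{2Z_{2d}}\le C_y$. ∎

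### D. A bound at all temperatures

**Lemma 5.** *For all couplings and all large $L$,*

$$\chi\le CL\Big(1+\frac{u}{1+|x|}\Big)\min\{1,u,D\}.\tag{7}$$

*Proof.* Put $f=|m|-\langle|m|\rangle_\infty$, and fix an even $N\in[L/4,L/2]$. Consider a trace over the NS sector or over the whole space. Let $e^{-G}$ be the second largest eigenvalue modulus there.

Expand in the eigenbasis and use $\langle0|f|0\rangle=0$. For $0\le d\le L/2$ and any constant $m_*$ we get

$$|\mathrm{Tr}\,f\mathcal T^df\mathcal T^{L-d}|\le2e^{-Gd}\,\mathrm{Tr}\,f^2|\mathcal T|^N\le Ce^{-Gd}\big\langle(|m|-m_*)^2\big\rangle_N .\tag{8}$$

The second inequality uses $Z_N\le C$ and $(\langle|m|\rangle_\infty-m_*)^2\le\mathrm{Tr}\,(|m|-m_*)^2|\mathcal T|^N$.

The variance of $Q$ is at most the mean of $(Q-\langle|m|\rangle_\infty)^2$. Add the nonnegative antiperiodic contribution to this mean, and use (3). This gives

$$\chi\le2L\sum_{d=0}^{L-1}\mathrm{Tr}_{\rm NS}\,f\mathcal T^df\mathcal T^{L-d}.$$

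The small gap between the two sectors has now dropped out. In the NS sector, Eq. (4) gives $\sum_de^{-Gd}\le C\big(1+u/(1+|x|)\big)$.

The choice $m_*=0$ and Lemma 4 give the bounds $1$ and $D$. For $m_*=1$ we use $(1-|m|)^2\le1-m^2$. By Griffiths, the mean of $1-m^2$ is largest at $K'=0$. There it is at most the mean number of walls in a chain, which is at most $u$. ∎

## IV. RESULTS

### A. The crossover region

Let $\mathbb P_u$ be the following law of a function $\sigma(t)=\pm1$ on a circle of length one. Its jumps form a Poisson process of rate $u$, conditioned to have an even number of points, and its overall sign is uniform. Put $m=\int\sigma\,dt$.

Let $\mathsf T$ be the operator on $L^2(\mathbb P_u)$ with kernel $\exp\big(g\int\sigma\sigma'\,dt\big)$, rescaled to have norm one. Let $\Psi$ be its normalized positive eigenfunction. This is the path representation of the quantum Ising chain at positive temperature [7].

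**Theorem 1.** *Let $L\to\infty$, with $u$ converging in $(0,\infty)$ and $g$ converging in $[0,\infty)$. Then, with $f=|m|-\mathcal Q_1$,*

$$\langle Q\rangle\to\mathcal Q_1(u,g)=(\Psi,|m|\Psi),\qquad\frac\chi L\to\mathcal X_1(u,g)=\Big(f\Psi,\frac{1+\mathsf T}{1-\mathsf T}f\Psi\Big).$$

*Both limits are strictly positive.*

*Proof.* The walls of an isolated chain are independent with odds $u/L$, conditioned to be even in number. Its spin profile therefore converges in law to $\mathbb P_u$. Realize this convergence almost surely in $L^1$ on one probability space.

Since $2LK'\to g$, the kernels $W$ converge boundedly and almost surely to $\exp(g\int\sigma\sigma')$. They therefore converge in Hilbert–Schmidt norm. The limit kernel is strictly positive and positive semidefinite, so its top eigenvalue is simple and isolated.

By perturbation theory, the normalized $d$-th powers equal a converging rank-one projector plus $O(e^{-cd})$, uniformly in $L$. Hence $\langle Q\rangle\to\mathcal Q_1$ and $\mathrm{Cov}(|m_0|,|m_d|)\to(f\Psi,\mathsf T^df\Psi)$. The covariances are $O(e^{-cd})$ for $d\le L/2$, so we may sum them to obtain $\mathcal X_1$.

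Finally, $|m|$ is not constant. Therefore $\mathcal Q_1>0$ and $\mathcal X_1\ge\|f\Psi\|^2>0$. ∎

At $g=0$ the functions are elementary. Given $2p\ge2$ walls, the fraction of plus spins has the Beta$(p,p)$ law. Summing over $p$ gives, in agreement with Ref. [10],

$$\mathcal Q_1(u,0)=\frac{I_0(u)}{\cosh u},\qquad\mathcal X_1(u,0)=\frac{\tanh u}{u}-\frac{I_0(u)^2}{\cosh^2u}.$$

Theorem 1 also holds with dynamical site phonons of the type studied by Pili and Grigera [18]. Give each site a displacement $v_j$ along the main axis, with energy $v_j^2/2$. Replace the chain exchange by $1+J_a-\alpha(v_{j+1}-v_j)$.

Integrating out the $v_j$ gives a wall energy $E=2(1+J_a)-4\alpha^2$ and a repulsion $4\alpha^2$ between adjacent walls. Suppose $E>0$ and put $u=Le^{-E/T}$. Adjacent walls have probability $O(u^2/L)$, so the limit law is still $\mathbb P_u$. The proof then applies unchanged, with the same scaling functions.

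### B. The two-dimensional region

**Theorem 2.** *There are continuous, strictly positive functions $\mathcal Q_2,\mathcal X_2$ on $\mathbb R\times[\sqrt3/2,\infty]$ with the following property. Along every sequence with $u\to\infty$, $x\to x_0$ and $\rho\to\rho_0$,*

$$\langle Q\rangle\sim\Big(\frac{\cosh2K}{L}\Big)^{1/8}\mathcal Q_2(x_0,\rho_0),\qquad\chi\sim\frac{L^2}{\rho}\Big(\frac{\cosh2K}{L}\Big)^{1/4}\mathcal X_2(x_0,\rho_0).$$

*Proof.* Assume first that $x\ne0$ has a fixed sign.

*Step 1: convergence of operators.* Let $d/n\to y\in(0,\infty)$. By Lemma 4,

$$\|X\mathcal T^d\|_{\rm HS}^2=Z_{2d}\langle X^2\rangle_{2d}\le C_y .$$

Apply this bound with $d/2$ in place of $d$. It shows that the columns on which $|\mathcal T|^d\le\epsilon$ contribute $O(\epsilon)$ to the squared norm. By Eq. (4), the remaining columns belong to a fixed finite set, and they converge by Lemmas 2 and 3.

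Thus $X\mathcal T^d$ converges in Hilbert–Schmidt norm, and the same argument applies to $\mathcal T^dX$. Likewise $\mathcal T^d$ converges in trace norm. If $d/n\to\infty$, the positive gap in Eq. (6) gives $\mathcal T^d\to|0\rangle\langle0|$.

*Step 2: convergence of the chain magnetizations.* Take chains $i_1,\dots,i_p$ whose positions $i/n$ have distinct limits. The moment $\langle X_{i_1}\cdots X_{i_p}\rangle$ is the trace of a product of operators $X\mathcal T^d$, divided by $\mathrm{Tr}\,\mathcal T^L\ge1$. It converges by Step 1.

For nearby chains, take $d'=\lfloor n/4\rfloor$ and write

$$\mathrm{Tr}\,X\mathcal T^dX\mathcal T^{L-d}=\mathrm{Tr}\,(\mathcal T^{d'}X)\,\mathcal T^d\,(X\mathcal T^{d'})\,\mathcal T^{L-d-2d'}.$$

As $d/n\to0$, the contractions $\mathcal T^d$ tend strongly to the identity. Hence $\langle(X_0-X_d)^2\rangle\to0$.

Newman's inequality bounds all moments by Gaussian ones. By Hölder's inequality, moments at coinciding positions therefore converge too, and they determine a law. So $X_{\lfloor yn\rfloor}$ converges in finite-dimensional distributions, with uniformly bounded moments. The limit $\mathsf X(y)$ is a stationary, mean-square continuous process.

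Since $\chi=L\lambda^2\sum_d\mathrm{Cov}(|X_0|,|X_d|)$, we obtain the stated asymptotics with

$$\mathcal Q_2=\mathbb E|\mathsf X(0)|,\qquad\mathcal X_2=\int_{-\rho_0/2}^{\rho_0/2}\mathrm{Cov}\big(|\mathsf X(0)|,|\mathsf X(y)|\big)\,dy .$$

For $\rho_0=\infty$ this last step needs a dominating function. Use Eq. (8) on the whole space, where $G\ge c/n$ with $c$ depending on $x_0$. The same expansion gives $|\langle f\rangle|\le C\lambda e^{-GL/2}$. Together these give $|\mathrm{Cov}(|X_0|,|X_d|)|\le Ce^{-cd/n}$ for $d\le L/2$.

At fixed $L$ all averages are continuous in the couplings. The two one-sided limits at $x_0=0$ therefore agree, and they cover $x=0$ as well. Convergence along all sequences implies that the limit functions are continuous.

*Step 3: positivity.* Let $M$ be the average spin of the torus if $\rho_0<\infty$, and of one chain if $\rho_0=\infty$. Divide that region, up to rounding, into $p$ congruent blocks whose scaled diameter vanishes as $p\to\infty$. Let $M_1$ be the average spin of one block.

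In the expansion of $M^{2p}$, keep only the terms containing each block twice. Griffiths' inequalities give

$$\langle M^{2p}\rangle^{1/2p}\ge c\,\langle M_1^2\rangle^{1/2},$$

because $((2p)!/2^p)^{1/2p}\ge cp$. By Lemma 4, $\langle M_1^2\rangle\ge\langle M_1^2\rangle_\infty-C\lambda^2$, with $C$ independent of $p$.

On the cylinder, $\langle M_1^2\rangle_\infty=\sum_A|\langle A|\sigma_j|0\rangle|^2\,\Theta_A$. Each weight $\Theta_A$ is the double average of a positive-definite function over the block, so it is nonnegative. It tends to 1 as the block shrinks.

By Lemma 2 the limiting weights satisfy $w_k\sim1/(2\pi|k|)$, and $\phi^2\to1$ for large labels of opposite signs. So the limiting sum of $|\langle A|\sigma_j|0\rangle|^2/\lambda^2$ diverges. It does so already over one-particle states if $x<0$, and over two-particle states if $x>0$. Therefore

$$\sup_p\ \liminf\ \langle M^{2p}\rangle^{1/2p}/\lambda=\infty .$$

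If $\rho_0<\infty$, use $Q\ge|M|$. The variable $Q/\lambda$ has uniformly bounded moments of each order, so it cannot converge to a constant. Hence $\mathcal Q_2,\mathcal X_2>0$.

If $\rho_0=\infty$, the same bound shows that $|\mathsf X(0)|$ is not constant. The covariance in $\mathcal X_2$ is then positive near $y=0$. It is nonnegative everywhere, because $f|0\rangle$ has zero momentum and so $\langle0|f\mathcal T^df|0\rangle\ge0$ for even $d$. ∎

At fixed $J_a\ne2$, $x$ is asymptotically proportional to $L(T_c-T)$. Theorem 2 thus proves the values $\nu=1$, $\beta/\nu=1/8$ and $\gamma/\nu=7/4$ that Ref. [1] estimated at two couplings. It also shows that this scaling persists as $J_a\to2$, provided only that $L/\ell\to\infty$, however slowly.

The two theorems match. For each $u$, choose $L$ so large that the relative errors in Theorem 1 are below $1/u$. Applying Theorem 2 to this sequence gives, as $u\to\infty$,

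$$(2u)^{1/8}\mathcal Q_1(u,u+\tfrac x2)\to\mathcal Q_2(x,\infty),\qquad(2u)^{-3/4}\mathcal X_1(u,u+\tfrac x2)\to\mathcal X_2(x,\infty).$$

### C. The susceptibility peak

**Theorem 3.** *There is an $L_0$ such that the following holds for every $J_a\ge0$ and every even $L\ge L_0$. At any temperature $T_L$ maximizing $\chi$ over $(0,\infty)$,*

$$\chi\asymp L\Big(1+\frac L\ell\Big)^{3/4},\qquad\langle Q\rangle\asymp\Big(1+\frac L\ell\Big)^{-1/8},$$

$$e^{-2K}\asymp\frac1L+\frac1\ell,\qquad|e^{-2K}-\sinh2K'|\le\frac CL .$$

*All constants are independent of $J_a$.*

*Proof.* Any sequence with $L\to\infty$, $u\ge c$ and $|x|\le C$ has a subsequence covered by Theorem 1 or Theorem 2. Under these conditions, for large $L$,

$$\chi\asymp L(1+u)^{3/4},\qquad\langle Q\rangle\asymp(1+u)^{-1/8}.\tag{9}$$

As $T$ increases, $u$ increases and $g$ does not. The value $u_c=L/\ell$ therefore lies between them, so $|u-u_c|\le|x|/2$.

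At the temperature where $u=\max(1,u_c)$ we have $|x|\le2$. By Eq. (9),

$$\chi(T_L)\ge cL(1+u_c)^{3/4}.\tag{10}$$

On the other hand, Eq. (7) gives at every temperature

$$\chi\le CL\Big(1+\frac{u_c}{1+|x|}\Big)^{3/4}.$$

So at $T_L$ either $|x|\le C$ or $u_c\le C$. Equations (7) and (10) also force $u\ge c$.

Suppose $u_c\le C$. Then $u/(1+|x|)\le C$, and there are two cases.

- If $x<0$, Eqs. (7) and (10) give $u^{-1/4}\ge c$. Hence $|x|\le2u\le C$.
- If $x>0$, then $c\le u\le u_c\le C$, so $K$ exceeds its critical value by a bounded amount. That value is at least $\frac14\ln3$, so $T_c/T_L\le C$. The critical value of $K'$ is at most $\frac14\ln3$, so $g\le Cu_c$. Again $|x|\le C$.

In all cases $|x|\le C$ and $u\asymp1+u_c$. Equation (9) now gives the result. ∎

Table I lists the two regimes contained in Theorem 3. The bound on the shift follows from $|u-u_c|\le C$.

**Table I.** Behavior at the susceptibility peak.

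| Regime | $\langle Q\rangle$ | $\chi$ | Position |
|---|---|---|---|
| $L\lesssim\ell$ | $\asymp1$ | $\asymp L$ | $T_L=2(1+J_a)/(\ln L+O(1))$ |
| $L\gg\ell$ | $\asymp(L/\ell)^{-1/8}$ | $\asymp L^{7/4}\ell^{-3/4}$ | $T_L/T_c=1+O\big(\ell/(L\ln\ell)\big)$ |

## V. CONCLUSION

The exponential law of the chain and the power law of the plane are the two limits of one scaling theory, governed by $L/\ell$. The apparent exponents $(\beta/\nu,\gamma/\nu)$ change from $(0,1)$ to $(1/8,7/4)$ at $L\asymp\ell$. For a given size, the crossover occupies the window $|J_a-2|\lesssim1/(L\ln L)$. This settles the problem left open in Ref. [1] for the order parameter and susceptibility introduced there.

Except at $g=0$, the scaling functions are given by explicit operators rather than in closed form. We have not obtained rates of convergence or shown that the susceptibility peak is unique.

## References

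[1] R. M. L. Nascimento, C. J. DaSilva, L. S. Ferreira and A. A. Caparica, *2D triangular Ising model with bond phonons: An entropic simulation study*, arXiv preprint (2023).

[2] R. M. F. Houtappel, Physica **16**, 425 (1950).

[3] A. E. Ferdinand and M. E. Fisher, Phys. Rev. **185**, 832 (1969).

[4] H. Hobrecht and A. Hucht, arXiv:1803.10155.

[5] D. Chelkak, K. Izyurov and R. Mahfouf, arXiv:2104.12858.

[6] B. Bayraktaroglu and K. Izyurov, arXiv:2506.11324.

[7] M. Suzuki, Prog. Theor. Phys. **56**, 1454 (1976).

[8] J.-H. Li and R. Mahfouf, arXiv:2112.04811.

[9] M. A. Yurishchev, arXiv:cond-mat/9612219.

[10] T. Antal, M. Droz and Z. Rácz, arXiv:cond-mat/0308442.

[11] A. Lamacraft and P. Fendley, arXiv:0802.1246.

[12] A. I. Bugrij and O. Lisovyy, Phys. Lett. A **319**, 390 (2003); Theor. Math. Phys. **140**, 987 (2004).

[13] G. von Gehlen, N. Iorgov, S. Pakuliak, V. Shadura and Yu. Tykhyy, J. Phys. A **41**, 095003 (2008).

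[14] N. Iorgov and O. Lisovyy, *Ising correlations and elliptic determinants*, J. Stat. Phys. **143**, 33 (2011), arXiv:1012.2856.

[15] P. Fonseca and A. Zamolodchikov, arXiv:hep-th/0112167; Y. Liu, arXiv:2601.00751.

[16] R. B. Griffiths, J. Math. Phys. **8**, 478 (1967); D. G. Kelly and S. Sherman, *ibid.* **9**, 466 (1968); R. B. Griffiths, C. A. Hurst and S. Sherman, *ibid.* **11**, 790 (1970); C. M. Newman, Z. Wahrsch. Verw. Gebiete **33**, 75 (1975).

[17] B. Kaufman, Phys. Rev. **76**, 1232 (1949); M. J. Stephen and L. Mittag, J. Math. Phys. **13**, 1944 (1972); N. Iorgov and O. Lisovyy, arXiv:1102.2145.

[18] L. Pili and S. A. Grigera, Phys. Rev. B **99**, 144421 (2019).
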